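\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.5em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\se}{\subseteq}
\newcommand{\res}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
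\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\cl}{cl}

\title{Quasiparabolic sets of orthogonal roots and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Xu attach a generalized Rothe diagram to each largest orthogonal subset of a set $U$ of positive roots of type $ADE$. Taking $U$ to be the roots with an odd coefficient at a given node, they determine by computer when the sizes of these diagrams define a quasiparabolic set for a maximal parabolic subgroup, and they ask for a uniform explanation of the resulting Poincar\'e polynomials.

We give a local criterion that decides quasiparabolicity for every standard parabolic subgroup and every set $U$ that it preserves. We then show that, once the diagrams are counted modulo a natural equivalence, every node gives a quasiparabolic set, and does so for the whole Weyl group of the even roots. Its Poincar\'e polynomial is a product of quantum integers read off from a binary matroid. These integers are the degrees of a complete intersection in characteristic $2$, whose coordinate ring has a basis of products of roots over generalized Rothe diagrams. No computer calculation is used.
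\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Phi$ be a simply-laced root system with positive roots $\Phi_+$, Weyl group $W$ and simple reflections $S$. For $U\se\Phi_+$, write $\Omega_U$ for the collection of orthogonal subsets of $U$ of the largest possible size, $\kappa$. Green and Xu \cite{GX2} define the \emph{generalized Rothe diagram} and the \emph{level} of $R\in\Omega_U$ by
\[
\res_U(R)=\{\al\in U: s_\be(\al)>0\text{ for all }\be\in R\},\qquad \rho_U(R)=|\res_U(R)|.
\]
For $I\se S$, they call $(W,I,U)$ a \emph{QP-triple} if $(\Omega_U,\rho_U)$ is a quasiparabolic $W_I$-set in the sense of Rains--Vazirani \cite{RV}. Their main family is $T(\Gamma,p)=(W,S\setminus\{s_p\},U(\Gamma,p))$, where $\Gamma$ is a connected Dynkin diagram and $U(\Gamma,p)$ consists of the positive roots whose coefficient at $\al_p$ is odd.

They prove that $T(E_8,8)$ and $T(E_7,7)$ are QP-triples \cite[Theorems 4.20 and 5.3]{GX2}, building on their treatment of $U=\Phi_+$ in types $D_{2k}$, $E_7$ and $E_8$ \cite{GX1}. Several other cases are handled with combinatorial models, and the complete list \cite[Table 2]{GX2} is established by computer. They observe that in each listed case the Poincar\'e polynomial $\sum_Rq^{\rho_U(R)}$ is a product of quantum integers $[d]_q=1+q+\dots+q^{d-1}$, and that a matroid predicts the factors. They ask for a uniform proof of this \cite[Remark 6.1]{GX2}. A later paper \cite{GX3} derives the factorization for $U=\Phi_+$ in type $E_8$ by hand, from models involving matchings and Fano planes, and indicates the analogue for $E_7$.

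Our first result concerns arbitrary triples.

\begin{enumerate}
\item If $U$ is stable under $W_I$, then $(W,I,U)$ is a QP-triple if and only if each $s\in I$ changes $\rho_U$ by at most $1$. This is in turn equivalent to a sign condition in subsystems of rank at most four (Theorem \ref{thm:criterion}).
\end{enumerate}

For the other results, let $U=U(\Gamma,p)$ for an \emph{arbitrary} node $p$, and let $W_U\supseteq W_{S\setminus\{s_p\}}$ be generated by the reflections in all roots with an even coefficient at $\al_p$. We also allow $U=\Phi_+$ in types $D_{2k}$, $E_7$ and $E_8$, with $W_U=W$. Two distinct elements of $\Omega_U$ are \emph{neighbours} if a reflection of $W_U$ exchanges them. Each root of $\res_U(R)$ lies in exactly one neighbour of $R$. Let $\lambda(R)$ be the number of neighbours that arise in this way.

\begin{enumerate}[resume]
\item The pair $(\Omega_U,\lambda)$ is a transitive quasiparabolic $W_U$-set (Theorem \ref{thm:main}).
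\item The intersections of $R$ with families of elements of $\Omega_U$ are the flats of a binary matroid, of rank $r$ say. The number $n_i$ of elements of $\Omega_U$ containing a flat of rank $i$ depends only on $i$, and
\[
\sum_{R\in\Omega_U}q^{\lambda(R)}=\prod_{i=1}^r[d_i]_q,\qquad d_i=n_{i-1}/n_i
\]
(Proposition \ref{prop:matroid}, Theorem \ref{thm:main}).
\item In characteristic $2$, each $R$ cuts out a linear subspace. The union of these subspaces is a reduced complete intersection of degrees $d_1,\dots,d_r$ (Theorem \ref{thm:ci}).
\item We have $\lambda=\rho_U$ for $U=\Phi_+$. For $U=U(\Gamma,p)$, we have $\lambda=\rho_U$ if and only if $T(\Gamma,p)$ is a QP-triple. This happens if and only if the fundamental weight $\omega_p$ is minuscule or lies in the span of every $R$ (Theorem \ref{thm:list}).
\end{enumerate}

Thus (ii) extends the quasiparabolicity theorems of \cite{GX2} to every node and to a larger group, (iii) answers the question above, and (v) proves the classification by hand. With a suitable level function, (ii)--(iv) hold for the noncompact roots of every equal-rank symmetric pair of type $ADE$ (Corollary \ref{cor:all}). The proofs of (i)--(iv) do not treat the Cartan types separately, apart from one appeal in Proposition \ref{prop:matroid} to the known types of the subsystems orthogonal to a root.

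Several ideas come from earlier work. The use of the three orthogonal bases of $D_4$ is taken from \cite{GX1}. Cohen--Gijsbers--Wales \cite{CGW} compare orthogonal sets through the heights of the roots that a reflection moves; they use the lowest such root and we use the highest. The transitivity in (ii) is classical in the theory of Cartan subalgebras \cite{Sug}. A link between these Poincar\'e polynomials and characteristic $2$ was noticed in examples in \cite[Sections 8--9]{RV} and \cite[Section 7]{GX1}. A precedent for (iv) is Quillen's regular sequence for the totally singular subspaces of a quadratic form over $\FF_2$ \cite{Qui}. Our triangular basis imitates Schubert classes in the setting of \cite{GKM}, and our duality argument is modelled on the Cayley--Bacharach criterion \cite{DGO} and on linkage \cite{PS}.

Section \ref{sec:roots} collects facts about orthogonal roots, and Section \ref{sec:qp} proves (i). Section \ref{sec:sym} constructs the quasiparabolic structure for $W_U$. Section \ref{sec:ps} treats the matroid, the product formula and the complete intersection. Section \ref{sec:triples} applies all this to $T(\Gamma,p)$, and Section \ref{sec:end} discusses the hypotheses.

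\section{Orthogonal roots}\label{sec:roots}

\subsection{Conventions}
We allow $\Phi$ to be reducible unless we say otherwise, and we number simple roots as in \cite{Bou}. Let $B$ be the invariant form with $B(\al,\al)=2$ for all roots $\al$. Write $\Pi$ for the simple roots, $\Lambda=\Z\Phi$ for the root lattice, $\Lambda^*$ for the weight lattice, and $\Phi_I$ for the root system of $W_I$. A subsystem $\Psi$ is given the positive system $\Psi_+=\Psi\cap\Phi_+$ and the corresponding simple roots. For a set $R$ of positive roots, $w\cdot R$ is the set of positive roots in $\pm w(R)$.

Fix a linear functional $h$ that is positive on $\Phi_+$ and injective on $\Phi$. The words ``higher'' and ``lower'' refer to $h$. For distinct sets $R,R'$ of positive roots, write $R\prec R'$ if the highest root of the symmetric difference $R\triangle R'$ lies in $R$. This is a lexicographic total order.

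A positive root $\al$ \emph{dominates} a positive root $\be$ if $s_\be(\al)>0$, and it dominates a set if it dominates each element. Domination fails exactly when $\al=\be$, or when $B(\al,\be)=1$ and $\al$ is lower than $\be$.

\begin{lemma}\label{lem:top}
If $R\prec R'$ are orthogonal sets, then the highest root of $R\triangle R'$ dominates $R'$.
\end{lemma}

\begin{proof}
This root $\al$ lies in $R\setminus R'$. An element of $R'$ that is not orthogonal to $\al$ lies outside $R$, so it is lower than $\al$.
\end{proof}

\subsection{Blocks}
Let $\Psi$ have type $A_2$, $A_3$ or $D_4$. Then $\Psi_+$ is the disjoint union of its three maximal orthogonal subsets, which we call \emph{blocks}. In type $A_2$ they are singletons. In type $A_3$, writing $ij$ for $\ep_i-\ep_j$, they are
\[
Q_0=\{14,23\},\qquad Q_1=\{13,24\},\qquad Q_2=\{12,34\}.
\]
In type $D_4$, with branch node $2$, highest root $\theta$ and $\eta=\theta-\al_2$, they are
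\[
Q_0=\{\theta,\al_1,\al_3,\al_4\},\qquad Q_1=\{\eta,\ \al_1+\al_2,\ \al_2+\al_3,\ \al_2+\al_4\},
\]
and the set $Q_2$ of the four remaining roots. The following facts can be read off from these lists.

\begin{itemize}[leftmargin=3em]
\item[(B1)] Roots in different blocks are not orthogonal. A reflection fixes the block of its root and exchanges the other two blocks.
\item[(B2)] In types $A_3$ and $D_4$ we have $Q_0\prec Q_1\prec Q_2$ for every choice of $h$. Each simple root lies in $Q_0$ or $Q_2$, so its reflection exchanges two consecutive blocks.
\item[(B3)] The sets of roots in $\Psi_+$ that dominate $Q_0$, $Q_1$, $Q_2$ are $\emptyset$, $\{14\}$, $Q_0\cup Q_1$ in type $A_3$, and $\emptyset$, $\{\theta\}$, $\{\theta,\eta\}$ in type $D_4$. In type $A_2$, no root dominates the highest root, and a simple root is dominated by both of the other positive roots.
\end{itemize}

Let $R\se\Phi_+$ be orthogonal, and let $\ga\in\Phi_+\setminus R$. The \emph{support} of $\ga$ is $\Sigma=\{\be\in R:B(\be,\ga)\ne0\}$. When $\Sigma\neq\emptyset$, we call $\Psi=\Phi\cap\Span(\Sigma\cup\{\ga\})$ the \emph{local system} of $R$ and $\ga$.

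\begin{lemma}\label{lem:local}
We have $|\Sigma|\le4$, with equality if and only if $\ga\in\Span(R)$. For $|\Sigma|=1,2,3,4$, the local system has type $A_2,A_3,D_4,D_4$, respectively. It is orthogonal to $R\setminus\Sigma$, and the sets $\Sigma$, $\{\ga\}$ and $s_\ga\cdot\Sigma$ lie in its three different blocks.
\end{lemma}

\begin{proof}
The projection of $\ga$ to $\Span(R)$ has squared length $|\Sigma|/2$, which proves the first sentence. The system $\Psi$ is irreducible of rank $\min(|\Sigma|+1,4)$, and $A_4$ does not contain three orthogonal roots. This determines the type, and (B1) gives the rest.
\end{proof}

In particular, if $R'=s_\ga\cdot R\neq R$, then $\Psi=\Phi\cap\Span(R\triangle R')$ depends only on $\{R,R'\}$.

\begin{lemma}\label{lem:conj}
If $\ga\in\Phi_I$ is a simple root of a subsystem $\Psi$, then some $w\in W_I$ satisfies $w(\ga)\in\Pi$ and $w(\Psi_+)\se\Phi_+$.
\end{lemma}

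\begin{proof}
If $\ga\notin\Pi$, choose $\de\in\Pi\cap\Phi_I$ with $B(\ga,\de)=1$. Then $\de\notin\Psi$, since otherwise $\ga=\de+(\ga-\de)$ would not be simple in $\Psi$. Hence $s_\de(\Psi_+)\se\Phi_+$, and we finish by induction on the height of $\ga$.
\end{proof}

\begin{lemma}\label{lem:lattice}
For an orthogonal set of roots $A$, we have
\[
\{x\in\Lambda:B(x,A)\se2\Z\}=\Z A+\Z(\Phi\cap A^\perp)+2\Lambda .
\]
\end{lemma}

\begin{proof}
Only the inclusion $\se$ needs proof. First let $A=\{\be\}$. We may assume that $\Phi$ is irreducible of rank at least $2$, and that $\be=\sum c_i\al_i$ is its highest root. Then $B(\al_i,\be)\in\{0,1\}$, and the set $J$ of indices with $B(\al_i,\be)=1$ satisfies $\sum_{i\in J}c_i=2$. Work modulo $2\Lambda$ and the simple roots outside $J$. An element of the left side is then either $0$ or, when $|J|=2$, the sum $\sum_{i\in J}\al_i\equiv\be$. The general case follows by choosing $\be\in A$ and applying induction to $A\setminus\{\be\}$ in $\Phi\cap\be^\perp$.
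\end{proof}

\section{Generalized Rothe diagrams and quasiparabolic sets}\label{sec:qp}

We first reduce the quasiparabolic axioms to a statement about a total order. We then compute the effect of a simple reflection on $\rho_U$, and combine the two.

\subsection{A criterion by ordering}

\begin{defn}[\cite{RV}]
Let $(W',S')$ be a Coxeter system, $X$ a $W'$-set and $\lambda:X\to\Z$ a function. The pair $(X,\lambda)$ is \emph{scaled} if $|\lambda(sx)-\lambda(x)|\le1$ for all $s\in S'$ and $x\in X$. It is \emph{quasiparabolic} if, in addition, all reflections $t$, all $s\in S'$ and all $x\in X$ satisfy:
\begin{itemize}[leftmargin=3.5em]
\item[(QP1)] if $\lambda(tx)=\lambda(x)$, then $tx=x$;
\item[(QP2)] if $\lambda(tx)>\lambda(x)$ and $\lambda(stx)<\lambda(sx)$, then $tx=sx$.
\end{itemize}
We call $x$ and $y$ \emph{neighbours}, and $\{x,y\}$ an \emph{edge}, if $y=tx\ne x$ for a reflection $t$.
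\end{defn}

\begin{lemma}\label{lem:order}
Let $\prec$ be a total order on a finite $W'$-set $X$, and let $\lambda(x)$ be the number of neighbours $y\prec x$. Suppose that
\begin{equation}\label{eq:star}
sx\prec sy\quad\text{whenever $s\in S'$ and $x\prec y$ are neighbours with $y\ne sx$.}
\end{equation}
Then $(X,\lambda)$ is quasiparabolic, and $\lambda(sx)=\lambda(x)+1$ whenever $s\in S'$ and $x\prec sx$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $s$ maps the earlier neighbours of $x$ other than $sx$ bijectively onto the earlier neighbours of $sx$ other than $x$. This proves the last assertion, so $X$ is scaled.

Let $x_0$ be the first element of an orbit. Let $Y$ be the set of elements reachable from $x_0$ by steps $x\prec sx$ with $s\in S'$. We claim that if $x\in Y$ and $y\prec x$ is a neighbour, then $y\in Y$ and $\lambda(y)<\lambda(x)$. We use induction on $\lambda(x)$. Since $x\ne x_0$, we can write $x=sx'$ with $x'\in Y$ and $x'\prec x$. If $y=x'$, we are done. Otherwise $sy\prec x'$ by \eqref{eq:star}, so induction gives $sy\in Y$ and $\lambda(sy)<\lambda(x')$. Hence $\lambda(y)\le\lambda(sy)+1<\lambda(x)$. Moreover $y\in Y$: this holds by the definition of $Y$ if $sy\preceq y$, and by induction applied to $sy$ if $y\prec sy$.

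The claim shows that $Y$ is stable under $S'$, so $Y$ is the whole orbit. Therefore $\lambda$ increases strictly along every edge $y\prec x$. This gives (QP1), and turns \eqref{eq:star} into (QP2).
\end{proof}

\subsection{Crossing a wall}
For the rest of this section, let $I\se S$ and let $U\se\Phi_+$ satisfy $w\cdot U=U$ for all $w\in W_I$.

Suppose that $\de\in\Pi\cap\Phi_I$ and $R\in\Omega_U$ satisfy $s_\de\cdot R\ne R$. List the support of $\de$ as $\be_1,\dots,\be_k$, in decreasing order of $h(\be_i+s_\de(\be_i))$, and put $e_i=B(\be_i,\de)$. There are no ties, because half the difference of two of the vectors $\be_i+s_\de(\be_i)$ is either a root or a difference of distinct roots. We call $(e_1,\dots,e_k)$ the \emph{sign sequence} of $R$ at $\de$.

\begin{lemma}\label{lem:wall}
Let $j$ be the length of the initial constant run of the sign sequence, increased by $1$ if the sequence is constant and $\de\in U$. Then $\rho_U(s_\de\cdot R)-\rho_U(R)=e_1j$.
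\end{lemma}

\begin{proof}
Put $R'=s_\de\cdot R$. Since $\de\notin R$, we have $R'=s_\de(R)$. The set $U\setminus((R\triangle R')\cup\{\de\})$ is permuted by $s_\de$. Let $\al$ belong to it, and let $\be\in R$. The roots $s_\be(\al)$ and $s_{s_\de(\be)}(s_\de(\al))=s_\de s_\be(\al)$ have the same sign unless $\al=\pm s_\be(\de)$. This exception does not occur, because $\pm s_\be(\de)$ is $\pm\de$ or $\pm s_\de(\be)$ according as $\be$ is orthogonal to $\de$ or not. So $\al$ dominates $R$ if and only if $s_\de(\al)$ dominates $R'$.

It remains to count the roots of $(R\triangle R')\cup\{\de\}$ that dominate $R$. No element of $R$ does. The root $\de$ does if and only if every $e_i$ is $-1$. The root $\be_i'=\be_i-e_i\de$ satisfies $B(\be_i',\be_i)=1$ and $B(\be_i',\be_l)=-e_ie_l$ for $l\ne i$. So it dominates $R$ if and only if $e_i=-1$ and $h(\be_i+\de)>h(\be_l)$ for every $l$ with $e_l=1$. That inequality says exactly that $i<l$. The number of these roots in $\res_U(R)$ is therefore $j$ if $e_1=-1$, and $0$ otherwise. Exchanging $R$ with $R'$ negates the sign sequence, and the formula follows.
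\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that $(\Omega_U,\rho_U)$ is a scaled $W_I$-set. Let $R\in\Omega_U$, and let $\ga\in\Phi_I$ be a positive root that moves $R$ and is simple in the local system $\Psi$. Suppose that $R$ meets the earlier of the two blocks exchanged by $s_\ga$.
\begin{enumerate}
\item If $\Psi$ has type $A_2$, then $\ga\notin U$. If $\Psi$ has type $A_3$, then that block is $Q_0$.
\item The set $R$ contains the highest root of that block, and $R\prec s_\ga\cdot R$.
\item If $\ga\in\Pi$, then $\rho_U(s_\ga\cdot R)=\rho_U(R)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conj} we may assume that $\ga\in\Pi$. The sign sequence of the whole earlier block is as follows.
\[
\begin{array}{c|c|c|c|c|c}
\text{type and block}&A_2&A_3,\ Q_0&A_3,\ Q_1&D_4,\ Q_0&D_4,\ Q_1\\ \hline
\text{signs}&(+)&(+,-)&(+,+)&(+,-,-,-)&(+,-,-,+)
\end{array}
\]
In the last two columns the first entries belong to $\theta$ and $\eta$, respectively. The sign sequence of $R$ is the one shown, except that one entry may be missing in type $D_4$. Since $\Omega_U$ is scaled, we have $j=1$ in Lemma \ref{lem:wall}. This proves (i) and shows that the first entry is never missing. The root giving that entry is higher than every root of the later block, so (ii) and (iii) follow.
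\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Phi$ be simply laced, let $I\se S$, and let $U\se\Phi_+$ be stable under $W_I$. The following are equivalent.
\begin{enumerate}
\item $(W,I,U)$ is a QP-triple.
\item $(\Omega_U,\rho_U)$ is a scaled $W_I$-set.
\item Whenever $\de\in\Pi\cap\Phi_I$ moves $R\in\Omega_U$, the sign sequence either begins with two opposite signs, or has length one and $\de\notin U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:wall} shows that (ii) and (iii) are equivalent, and (i) implies (ii) by definition. Assume (ii). We verify \eqref{eq:star} for $W_I$.

Let $R\prec R'$ be neighbours with local system $\Psi$. A sum of positive roots lies in $\Span(\Phi_I)$ only if each summand does. Hence the Weyl group $W'$ of $\Psi\cap\Phi_I$ is generated by simple reflections of $\Psi$. Let $\cO$ be the $W'$-orbit of $R$, which contains $R'$. The members of $\cO$ agree outside $\Psi$, and each meets $\Psi$ in a subset of a block. Distinct members use distinct blocks, since otherwise their union would be a larger orthogonal subset of $U$.

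If $|\cO|=2$, then Lemma \ref{lem:regular} applies to a simple reflection of $W'$ exchanging $R$ and $R'$. Suppose that $|\cO|=3$. Type $A_2$ would give $\Psi_+\se U$, and in type $A_3$ some simple reflection of $W'$ would exchange $Q_1$ and $Q_2$. Lemma \ref{lem:regular} (i) excludes both. So $\Psi$ has type $D_4$, and Lemma \ref{lem:regular} (ii) applies to both pairs of consecutive blocks. In every case, then, the members of $\cO$ are ordered in the same way as their blocks, and this order is determined by $\Psi_+$ alone.

Now let $\de\in\Pi\cap\Phi_I$. If $\de\notin\Psi$, then $s_\de$ maps $\Psi_+$ onto $s_\de(\Psi)_+$. The previous paragraph, applied to both edges, gives $s_\de\cdot R\prec s_\de\cdot R'$. If $\de\in\Psi$, then $s_\de$ acts on $\cO$ trivially or by exchanging two consecutive members. So it preserves the order of $R$ and $R'$ unless it exchanges them. This proves \eqref{eq:star}.

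By Lemma \ref{lem:order}, counting earlier neighbours makes $\Omega_U$ quasiparabolic. By that lemma and Lemma \ref{lem:regular} (iii), this count differs from $\rho_U$ by a function that is constant on each orbit. Hence (i) holds.
\end{proof}

\section{Symmetric sets of roots}\label{sec:sym}

We now replace $W_I$ by a reflection subgroup that need not be parabolic. The starting point is that a root outside $R$ lies in exactly one neighbour of $R$.

\subsection{Neighbours}

\begin{defn}
A \emph{grading} is a homomorphism $\chi:\Lambda\to\FF_2$; it divides the roots into \emph{even} and \emph{odd} ones. We call $U$ \emph{symmetric} in either of the following cases.
\begin{enumerate}
\item $U$ is the set of odd positive roots of a grading. We then call $U$ \emph{graded}, and let $\Phi_U$ be the subsystem of even roots.
\item $U=\Phi_+$. We then let $\Phi_U=\Phi$.
\end{enumerate}
Let $W_U$ be the Weyl group of $\Phi_U$, with the simple reflections determined by $\Phi_+$. Neighbours and edges in $\Omega_U$ now refer to $W_U$, and the \emph{type} of an edge is that of its local system. Let $\lambda(R)$ be the number of neighbours $R'\prec R$.
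\end{defn}

Proposition \ref{prop:coherent} (ii) will reconcile this definition of $\lambda$ with the one in the introduction. Graded sets are the sets of noncompact positive roots of symmetric pairs $(\mathfrak g,\mathfrak k)$ of equal rank, and $W_U$ is then the Weyl group of $\mathfrak k$. For the rest of Sections \ref{sec:sym} and \ref{sec:ps}, $U$ is symmetric and nonempty.

\begin{lemma}\label{lem:gate}
Let $R$ be an orthogonal subset of $U$ that is maximal under inclusion.
\begin{enumerate}
\item If $\ga\in\Phi_+\setminus R$ has nonempty support $\Sigma$, then $\Sigma$ is a whole block of the local system. In the graded case, one of the other blocks is odd and one is even.
\item Each $\al\in U\setminus R$ lies in exactly one neighbour $R^\al$ of $R$. We have $R^\al=s_\ga\cdot R$ for $\ga=s_\be(\al)$, where $\be$ is any element of the support of $\al$.
\item We have $R\in\Omega_U$. For each orthogonal $A\se U$, the Weyl group of $\Phi_U\cap A^\perp$ is transitive on the elements of $\Omega_U$ that contain $A$.
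\item If $\Phi$ is irreducible, then $W_U$ is transitive on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\Sigma|=3$, then the fourth root of the block is $\pm\bigl(2\ga-\sum_{\be\in\Sigma}B(\ga,\be)\be\bigr)$. It lies in $U$ and is orthogonal to $R$, contrary to maximality. So $\Sigma$ is a block. In the graded case, the reflection in an element of $\Sigma$ exchanges the other two blocks and reverses the parity of their roots. So one of them contains an even root. The reflection in that root carries $\Sigma$ to the remaining block, which is therefore odd. This proves (i).

In (ii), the support $\Sigma$ of $\al$ is nonempty by maximality. The root $\ga$ lies in $\Phi_U$, and $s_\ga$ replaces $\Sigma$ by the block of $\al$. Conversely, let $R'$ be a neighbour containing $\al$. By (i) and (B1), $R\setminus R'=\Sigma$ and the local system of the edge is that of $R$ and $\al$. So $R'$ is also obtained by replacing $\Sigma$ by the block of $\al$.

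For (iii), let $R'\neq R$ be another maximal orthogonal subset, and choose $\al\in R'\setminus R$. Then $R^\al$ contains $(R\cap R')\cup\{\al\}$, and it is obtained by reflecting in a root orthogonal to $R\cap R'$. Repeating this step takes $R$ to $R'$.

For (iv), distinct nonorthogonal roots $\al,\be\in U$ are exchanged, up to sign, by the reflection in $s_\be(\al)\in\Phi_U$. Let $U_1$ be a connected component of $U$ under nonorthogonality. If a root $\ga$ is not orthogonal to some $\be\in U_1$, then $\ga$ or $s_\be(\ga)$ lies in $\pm U_1$. So each root is orthogonal to $U_1$ or lies in its span. Irreducibility forces $U_1$ to span, and hence $U_1=U$.
\end{proof}

\subsection{Coherence}

\begin{defn}
A symmetric set $U$ is \emph{coherent} if $B(\al,\be)\ge0$ whenever $\be\in R\in\Omega_U$ and $\al\in U\setminus\Span(R)$.
\end{defn}

By Lemmas \ref{lem:local} and \ref{lem:gate}, coherence says that every edge of type $A_2$ involves the highest root of its local system, and that every edge of type $A_3$ uses the blocks $Q_0$ and $Q_1$. For example, $\Phi_+$ is coherent in types $D_{2k}$, $E_7$ and $E_8$, where every $R$ is a basis.

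\begin{prop}\label{prop:coherent}
\begin{enumerate}
\item We have $\rho_U=\lambda$ if and only if $U$ is coherent. In that case $\al\mapsto R^\al$ is a bijection from $\res_U(R)$ to the set of earlier neighbours of $R$.
\item If $U$ is coherent or has no edges of type $A_2$, then the earlier neighbours of $R$ are precisely the neighbours that meet $\res_U(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets $R'\setminus R$, for the neighbours $R'$ of $R$, partition $U\setminus R$. A root of $R'\setminus R$ dominates $R$ if and only if it dominates the block $R\setminus R'$. By (B3), the size of $R'\cap\res_U(R)$ is $1$ if $R'\prec R$ and $0$ otherwise, with two exceptions. In type $A_3$ it is $2$ when $R\setminus R'=Q_2$, and then $R'\prec R$. In type $A_2$ it is $1$ for both orders when the edge consists of the two simple roots. These are exactly the edges that violate coherence, and both statements follow.
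\end{proof}

A graded set depends on the choice of $\Phi_+$. We identify the sets $\Omega_U$ for different choices by identifying each root with its negative.

\begin{theorem}\label{thm:qp}
If $U$ is coherent or has no edges of type $A_2$, then $(\Omega_U,\lambda)$ is a transitive quasiparabolic $W_U$-set. If $U$ is graded and has no edges of type $A_2$, then $\lambda$ depends on $\Phi_+$ only through $\Phi_+\cap\Phi_U$.
\end{theorem}

\begin{proof}
Transitivity is Lemma \ref{lem:gate} (iii), so it suffices to verify \eqref{eq:star}. Let $R\prec R'$ be an edge with local system $\Psi$, and let $\de$ be a simple root of $\Phi_U$ with $R'\ne s_\de\cdot R$.

Suppose that $\Phi_U=\Phi$. Any two blocks of $\Psi$ then give an edge, so type $A_2$ is excluded under either hypothesis. If $\de\notin\Psi$, then $s_\de(\Psi_+)\se\Phi_+$. If $\de\in\Psi$, then $s_\de$ exchanges two consecutive blocks. In both cases (B2) gives \eqref{eq:star}.

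Now suppose that $U$ is graded, and let $C$ be the even block of $\Psi$. Then $\de\notin C$, so $s_\de(C)\se\Phi_+$.

Let $\Psi$ have type $A_3$ or $D_4$. We claim that all positive systems of $\Psi$ containing $C$ put the two odd blocks in the same order. A minimal gallery between two such systems crosses only walls of odd roots. So it is enough to consider the reflection in an odd simple root. By (B2), the block of that root is first or last, and it keeps this position after the reflection. This proves the claim, which implies the last assertion of the theorem. Applying the claim to $\Psi_+$ and $\Psi\cap s_\de(\Phi_+)$ gives $s_\de\cdot R\prec s_\de\cdot R'$.

Finally, let $\Psi$ have type $A_2$, so that $U$ is coherent. Then $R\setminus R'=\{\be+\ga\}$, where $R'\setminus R=\{\be\}$ and $C=\{\ga\}$. Since $s_\de(\ga)>0$, it suffices to show that $s_\de(\be)>0$. If not, then $\al=\de-\be$ lies in $U$ and $B(\al,\be)=-1$. By coherence $\al\in\Span(R')$, so $\al=\frac12\sum_{\be'\in R'}B(\al,\be')\be'$. But the support of $\ga$ in $R'$ is $\{\be\}$, so $B(\al,\ga)=\pm\frac12$, which is absurd.
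\end{proof}

\subsection{Existence of coherent positive systems}
A weight $\omega\in\Lambda^*$ \emph{represents} $\chi$ if $\chi=B(\omega,\cdot)$ modulo $2$. We call $\omega$ \emph{minuscule} if $|B(\omega,\al)|\le1$ for all roots $\al$.

\begin{lemma}\label{lem:weight}
Let $U$ be graded, and let $\omega$ be a dominant weight representing the grading. If $\omega$ is minuscule, or lies in $\Span(R)$ for every $R\in\Omega_U$, then $U$ is coherent.
\end{lemma}

\begin{proof}
We have $B(\omega,\al)\geq1$ for all $\al\in U$. If $\omega$ is minuscule, then no sum of two elements of $U$ is a root, so $U$ is coherent. In the other case, take an edge with local system $\Psi$ and odd blocks $\Sigma,\Sigma'$. The projection of $\omega$ to $\Span(\Psi)$ is a combination of $\Sigma$ with positive coefficients, and also such a combination of $\Sigma'$. This is impossible in type $A_2$. In type $A_3$, the spans of two blocks meet in the line through $14+23=13+24$, or $13-24=12-34$, or $14-23=12+34$. Only the first is possible, so the blocks are $Q_0$ and $Q_1$.
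\end{proof}

\begin{prop}\label{prop:exist}
Let $\Phi$ be irreducible, and let $U$ be graded by $\chi$.
\begin{enumerate}
\item If there is no edge of type $A_2$, then $\chi$ is represented by a weight $\omega$ that satisfies $2B(\omega,\omega)=\kappa$ and lies in the span of every element of $\Omega_U$.
\item If there is an edge of type $A_2$, then $\chi$ is represented by a minuscule weight.
\item There is a positive system of $\Phi$ that contains $\Phi_+\cap\Phi_U$ and whose odd roots form a coherent set.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $R\in\Omega_U$ and put $\nu=\frac12\sum_{\be\in R}\be$. Let $\Phi'\supseteq R$ be the subsystem of roots $\al$ with $B(\nu,\al)\in\Z$. By Lemma \ref{lem:gate} (i), the roots outside $\Phi'$ are those whose support has size $1$.

The homomorphism $\chi-B(\nu,\cdot):\Z\Phi'\to\FF_2$ vanishes on $R$. It also vanishes on $\Phi\cap R^\perp$, because $R$ is maximal. By Lemma \ref{lem:lattice} for $\Phi'$, it factors through the map $x\mapsto(B(x,\be))_{\be\in R}\in\FF_2^R$. So it equals $B(\sum_{\be\in J}\be,\cdot)$ for some $J\se R$. After replacing $\nu$ by $\nu-\sum_{\be\in J}\be$, we have $\nu=\frac12\sum_{\be\in R}\pm\be$ and $\chi\equiv B(\nu,\cdot)$ on $\Phi'$.

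In case (i) we have $\Phi'=\Phi$, and we take $\omega=\nu$. Its squared length is $\kappa/2$. Its projection to the span of any $R'\in\Omega_U$ has squared length $\frac12\sum_{\be\in R'}B(\omega,\be)^2\ge\kappa/2$, so $\omega\in\Span(R')$.

In case (ii), note that $W_U$ is transitive on pairs $\be\in R$ by Lemma \ref{lem:gate} (iii) and (iv). So every singleton in $R$ is the support of a root. No support then has size $4$, since two roots with overlapping supports of sizes $1$ and $4$ would have inner product $\pm\frac12$. For each root $\al$, define $\psi(\al)\in\{0,\pm\frac12\}$ by
\[
B(\nu,\al)+\psi(\al)\equiv\chi(\al)\pmod{2\Z}.
\]
Then $\psi(-\al)=-\psi(\al)$. If three roots sum to zero, then their values under $\psi$ sum to an even integer of absolute value at most $\frac32$, hence to zero. By induction on height, $\psi$ is the restriction of a linear functional. Define $\omega$ by $B(\omega,\cdot)=B(\nu,\cdot)+\psi$. Then $\omega$ represents $\chi$, and it is minuscule because every support has size at most $2$.

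For (iii), choose a positive system for which $\omega$ is dominant, and use Lemma \ref{lem:weight}. The group $W_U$ preserves $\chi$, so we can move this system by $W_U$ until it contains $\Phi_+\cap\Phi_U$.
\end{proof}

\section{Poincar\'e polynomials}\label{sec:ps}

In this section $\Phi$ is irreducible. We reduce the roots modulo $2$, which produces both the matroid and a union of linear subspaces. The product formula then comes from a duality on the coordinate ring of that union.

\subsection{The matroid}
The $\FF_2$-space $\bar\Lambda=\Lambda/(\Lambda\cap2\Lambda^*)$ carries a nondegenerate alternating form induced by $B$. Write $\bar\al$ for the image of a root $\al$, and $L_A$ for the span of the images of a set $A$. For $R\in\Omega_U$ the space $L_R$ is totally isotropic, while each $\al\in U\setminus R$ pairs nontrivially with it. Hence
\begin{equation}\label{eq:detect}
R=\{\al\in U:\bar\al\in L_R\}.
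\end{equation}
Let $M_R$ be the binary matroid on $R$ represented by the vectors $\bar\be$. By transitivity, its isomorphism type and its rank $r$ do not depend on $R$. For an orthogonal set $A\se U$, let $\cl(A)$ be the intersection of all elements of $\Omega_U$ that contain $A$.

\begin{prop}\label{prop:matroid}
\begin{enumerate}
\item The flats of $M_R$ are the intersections of $R$ with families of elements of $\Omega_U$.
\item The group $W_U$ is transitive on the flats of rank $i$ of all the matroids $M_R$. So the size of such a flat, and the number $n_i$ of elements of $\Omega_U$ containing it, depend only on $i$.
\item For $1\le i\le r$ and any flat $F$ of rank $i-1$, we have
\[
d_i:=\frac{n_{i-1}}{n_i}=\frac{|U\cap F^\perp|}{\kappa-|F|}>1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i), it suffices to show that $\cl(A)=\{\be\in R:\bar\be\in L_A\}$ for $A\se R$. The inclusion $\supseteq$ follows from \eqref{eq:detect}. Let $\be\in R$ with $\bar\be\notin L_A$. By nondegeneracy, some $x\in\Lambda$ pairs evenly with $A$ and oddly with $\be$. By Lemma \ref{lem:lattice}, some root $\ga\in A^\perp$ has $B(\ga,\be)=\pm1$. One of $\pm\ga,\pm s_\be(\ga)$ is an element $\al$ of $U$. Then $R^\al$ contains $A$ but not $\be$.

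For (ii), recall that the roots orthogonal to a root in types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ form a system of type $A_{n-2}$, $A_1+D_{n-2}$, $A_5$, $D_6$, $E_7$, respectively. By induction, $\Phi\cap A^\perp$ has at most one component of rank greater than $1$. The roots of $U$ in its components of rank $1$ lie in $\cl(A)$. By Lemma \ref{lem:gate} (iv) for the remaining component, the Weyl group of $\Phi_U\cap A^\perp$ is transitive on $(U\cap A^\perp)\setminus\cl(A)$. It follows by induction on $i$ that $W_U$ is transitive on the orthogonal sequences of length $i$ in $U$ that are independent in $\bar\Lambda$. This proves (ii).

For (iii), count the pairs $(\al,R')$ with $F\se R'\in\Omega_U$ and $\al\in R'\setminus F$ in two ways. The inequality holds by (i).
\end{proof}

\subsection{A basis of Rothe monomials}
Let $\Bbbk$ be an infinite field of characteristic $2$, and let $\cS$ be the symmetric algebra of $\Bbbk\otimes\bar\Lambda$. Let $\fp_R\se\cS$ be the prime ideal generated by $L_R$. Choose linear forms $t_1,\dots,t_m$ that give a basis of the linear forms in $\cS/\fp_R$ for every $R\in\Omega_U$. Put $\cT=\Bbbk[t_1,\dots,t_m]$, and write $g(R)\in\cT$ for the image of $g\in\cS$ in $\cS/\fp_R\cong\cT$.

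Assume from now until Theorem \ref{thm:ci} that $U$ is coherent, and write $\rho=\rho_U=\lambda$. Define
\[
f_R=\prod_{\al\in\res_U(R)}\bar\al\ \in\ \cS .
\]

\begin{lemma}\label{lem:triangular}
We have $f_R(R)\neq0$, and $f_R(R')=0$ for all $R'\prec R$. If $g\in\cS$ satisfies $g(R')=0$ for all $R'\prec R$, then $f_R(R)$ divides $g(R)$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{eq:detect} and Lemma \ref{lem:top}. For the second, group the roots of $\res_U(R)$ by their classes in $\bar\Lambda/L_R$. Different classes give nonproportional linear forms in $\cS/\fp_R$. So it suffices to show that if $\al_1,\dots,\al_k$ are the roots in one class, then $\bar\al_1\cdots\bar\al_k$ divides $g$ modulo $\fp_R$.

The hyperplane $L=L_R\cap\bar\al_i^\perp$ of $L_R$ does not depend on $i$. Let $\be$ lie in the support of $\al_i$, so that $L_R=L\oplus\langle\bar\be\rangle$. The reflection in $s_\be(\al_i)$ fixes $L$ pointwise and sends $\bar\be$ to $\bar\al_i$. By Lemma \ref{lem:gate} (ii), we therefore have $L_{R^{\al_i}}=L\oplus\langle\bar\al_i\rangle$.

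By Proposition \ref{prop:coherent} (i), the sets $R^{\al_i}$ are distinct and precede $R$. So in the polynomial ring $\cS/(L)$, the element $g$ is divisible by each $\bar\al_i$, and these linear forms are pairwise nonproportional by \eqref{eq:detect}. Their product therefore divides $g$ modulo $(L)$, and hence modulo $\fp_R$.
\end{proof}

Define $\be_1,\dots,\be_\kappa$ by taking $\be_j$ to be the highest root of $U$ orthogonal to $\be_1,\dots,\be_{j-1}$. For $0\le j\le\kappa$, put
\[
\Omega_j=\{R\in\Omega_U:\be_1,\dots,\be_j\in R\},\qquad \fa_j=\bigcap_{R\in\Omega_j}\fp_R,\qquad\cA_j=\cS/\fa_j,\qquad P_j(q)=\sum_{R\in\Omega_j}q^{\rho(R)} .
\]
If $R\in\Omega_j$ and $R'\in\Omega_{j-1}\setminus\Omega_j$, then $\be_j$ is the highest root of $R\triangle R'$. So each $\Omega_j$ is an initial segment of $\Omega_U$, and Lemma \ref{lem:top} gives
\begin{equation}\label{eq:beta}
\be_j\in\res_U(R')\qquad\text{for all }R'\in\Omega_{j-1}\setminus\Omega_j .
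\end{equation}
By Lemma \ref{lem:gate} (iii), the graph induced on $\Omega_j$ is regular, of valency $N_j$ say. Counting its edges gives
\begin{equation}\label{eq:mean}
\sum_{R\in\Omega_j}\rho(R)=\tfrac12N_j|\Omega_j| .
\end{equation}

\begin{prop}\label{prop:basis}
For every choice of $t_1,\dots,t_m$ as above, the elements $f_R$ with $R\in\Omega_j$ form a $\cT$-basis of $\cA_j$.
\end{prop}

\begin{proof}
They are independent because the matrix $(f_R(R'))$ is triangular with nonzero diagonal. Given $g\in\cS$, Lemma \ref{lem:triangular} lets us subtract $\cT$-multiples of the $f_R$, in increasing order of $R$, until $g$ vanishes on all of $\Omega_j$.
\end{proof}

\subsection{Duality and the product formula}
Let $K$ be the field of fractions of $\cT$. Evaluation identifies $K\otimes_\cT\cA_j$ with $K^{\Omega_j}$. So every $\cT$-linear map $\cA_j\to\cT$ has the form $g\mapsto\sum_{R\in\Omega_j}c_R\,g(R)$ with $c_R\in K$.

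\begin{lemma}\label{lem:trace}
There is a $\cT$-linear map $\tau_j:\cA_j\to\cT$, homogeneous of degree $-N_j$, for which every $c_R$ is nonzero.
\end{lemma}

\begin{proof}
Let $R^*$ be the last element of $\Omega_j$. Then $f_{R^*}$ has degree $N_j$ and vanishes at every other element of $\Omega_j$. Given $R\in\Omega_j$, choose $w\in W_U$ that preserves $\Omega_j$ and sends $R^*$ to $R$. Proposition \ref{prop:basis}, applied to the forms $w^{-1}t_i$, shows that the $wf_{R'}$ with $R'\in\Omega_j$ form a $\cT$-basis of $\cA_j$. Taking the coefficient of $wf_{R^*}$ is a map of degree $-N_j$. It has $c_R\ne0$, because $wf_{R^*}$ vanishes away from $R$. Since $\Bbbk$ is infinite, a general $\Bbbk$-linear combination of these maps has every $c_R\neq0$.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $G$ be a nonsingular matrix over $\cT$ with rows and columns indexed by a finite set $X$. Suppose that each entry $G_{xy}$ is homogeneous of degree $a_x+a_y-N$, where $\sum_xa_x=\frac12N|X|$. Then $\det G\in\Bbbk^\times$, and $F(q)=\sum_xq^{a_x}$ satisfies $F(q)=q^NF(q^{-1})$.
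\end{lemma}

\begin{proof}
The determinant is homogeneous of degree $0$. A nonzero term in its expansion gives a permutation $\sigma$ with $a_x+a_{\sigma(x)}\ge N$ for all $x$. Summing over $x$ shows that equality holds throughout.
\end{proof}

The matrix $(\tau_j(f_Rf_{R'}))_{R,R'\in\Omega_j}$ is the product of a triangular matrix, a diagonal matrix and the transpose of the first, all nonsingular over $K$. By \eqref{eq:mean} and Lemma \ref{lem:gram}, we conclude that
\begin{equation}\label{eq:dual}
(g,g')\mapsto\tau_j(gg')\text{ is a perfect $\cT$-pairing on }\cA_j,\qquad P_j(q)=q^{N_j}P_j(q^{-1}).
\end{equation}

\begin{theorem}\label{thm:product}
If $U$ is coherent, then $\sum_{R\in\Omega_U}q^{\rho_U(R)}=[d_1]_q[d_2]_q\cdots[d_r]_q$.
\end{theorem}

\begin{proof}
Fix $j\geq1$, and put $\Delta=\Omega_{j-1}\setminus\Omega_j$, $N=N_{j-1}$ and $d=1+N-N_j$. Let $F(q)=\sum_{R\in\Delta}q^{\rho(R)-1}$, so that
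\begin{equation}\label{eq:first}
P_{j-1}=P_j+qF .
\end{equation}
By Lemma \ref{lem:gate} (ii), each $R\in\Delta$ has exactly one neighbour in $\Omega_j$, namely $R^{\be_j}$. So the graph on $\Delta$ is regular of valency $N-1$, and $\rho(R)-1$ counts the earlier neighbours of $R$ in $\Delta$. Hence $\sum_{R\in\Delta}(\rho(R)-1)=\frac12(N-1)|\Delta|$.

By \eqref{eq:beta}, we can write $f_R=\bar\be_jg_R$ for $R\in\Delta$. The form $\bar\be_j$ vanishes on $\Omega_j$ and nowhere on $\Delta$. Therefore the matrix $(g_R(R'))_{R,R'\in\Delta}$ is triangular and nonsingular, and
\[
\tau_{j-1}(\bar\be_jg_Rg_{R'})=\sum_{R''\in\Delta}c_{R''}\,\bar\be_j(R'')\,g_R(R'')\,g_{R'}(R'')
\]
defines a nonsingular matrix indexed by $\Delta$. Its entries have degrees $(\rho(R)-1)+(\rho(R')-1)-(N-1)$. Lemma \ref{lem:gram} gives $F(q)=q^{N-1}F(q^{-1})$.

Now replace $q$ by $q^{-1}$ in \eqref{eq:first} and multiply by $q^N$. Using \eqref{eq:dual}, we obtain
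\[
P_{j-1}=q^{d-1}P_j+F .
\]
Eliminating $F$ gives $(1-q)P_{j-1}=(1-q^d)P_j$, that is, $P_{j-1}=[d]_qP_j$. Setting $q=1$ shows that $d=|\Omega_{j-1}|/|\Omega_j|$. By Proposition \ref{prop:matroid}, this ratio is $d_i$ if adjoining $\be_j$ raises the rank of $\{\be_1,\dots,\be_{j-1}\}$ from $i-1$ to $i$, and it is $1$ if the rank does not change. Since $P_\kappa=1$, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:ci}
If $U$ is graded or coherent, then the ideal $\bigcap_{R\in\Omega_U}\fp_R$, which has height $r$, is generated by $r$ homogeneous polynomials of degrees $d_1,\dots,d_r$.
\end{theorem}

\begin{proof}
Neither the ideal nor the $d_i$ depend on the positive system. By Proposition \ref{prop:exist} (iii), we may assume that $U$ is coherent. The ideal $\fa_\kappa$ is generated by $r$ linear forms. Suppose that $\fa_j$ has $r$ homogeneous generators, and that $d=|\Omega_{j-1}|/|\Omega_j|>1$. We show that generators of $\fa_{j-1}$ can be obtained with one degree changed from $1$ to $d$. Descending induction on $j$ then proves the theorem.

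The linear form $\bar\be_j\in\fa_j$ is nonzero, so we may write $\fa_j=(\bar\be_j,g_2,\dots,g_r)$. Proposition \ref{prop:basis} and \eqref{eq:beta} show that $\fa_j=\fa_{j-1}+(\bar\be_j)$. So we may take $g_2,\dots,g_r\in\fa_{j-1}$.

By \eqref{eq:dual}, there is a homogeneous $f\in\cS$ of degree $N_{j-1}-N_j=d-1$ such that $\tau_{j-1}(fa)=\tau_j(a)$ for all $a\in\cS$. Then $\tau_{j-1}(\bar\be_jfa)=0$ for all $a$, so $\bar\be_jf\in\fa_{j-1}$. Conversely, suppose that $\bar\be_jb\in\fa_{j-1}$. Then $a\mapsto\tau_{j-1}(ba)$ factors through $\cA_j$. By \eqref{eq:dual}, it equals $a\mapsto\tau_j(b'a)=\tau_{j-1}(fb'a)$ for some $b'\in\cS$. Hence $b\in(f)+\fa_{j-1}$.

Every element of $\fa_{j-1}$ has the form $\bar\be_jb+\sum_ia_ig_i$, and then $\bar\be_jb\in\fa_{j-1}$. It follows that
\[
\fa_{j-1}=(\bar\be_jf,g_2,\dots,g_r)+\bar\be_j\fa_{j-1}.
\]
The graded form of Nakayama's lemma gives $\fa_{j-1}=(\bar\be_jf,g_2,\dots,g_r)$.
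\end{proof}

\begin{cor}\label{cor:all}
Let $U$ be the set of odd positive roots for any nonzero grading and any positive system of an irreducible simply-laced root system. Then $\Omega_U$ has a level function that makes it a transitive quasiparabolic $W_U$-set with Poincar\'e polynomial $\prod_i[d_i]_q$.
\end{cor}

\begin{proof}
Take the sizes of the generalized Rothe diagrams in the positive system of Proposition \ref{prop:exist} (iii). Then apply Proposition \ref{prop:coherent} and Theorems \ref{thm:qp} and \ref{thm:product}.
\end{proof}

\section{The triples \texorpdfstring{$T(\Gamma,p)$}{T(Gamma,p)}}\label{sec:triples}

Let $\Phi$ be irreducible of type $\Gamma$ and rank $n$. The set $U(\Gamma,p)$ is graded, and its grading is represented by the fundamental weight $\omega_p$. The elements of $I=S\setminus\{s_p\}$ are among the simple reflections of $W_U$. So any quasiparabolic $W_U$-set is also a quasiparabolic $W_I$-set.

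\begin{theorem}\label{thm:main}
Let $U=U(\Gamma,p)$ for any node $p$, or let $U=\Phi_+$ in type $D_{2k}$, $E_7$ or $E_8$. Then $\lambda(R)$ is the number of neighbours of $R$ that meet $\res_U(R)$. The pair $(\Omega_U,\lambda)$ is a transitive quasiparabolic $W_U$-set, and
\[
\sum_{R\in\Omega_U}q^{\lambda(R)}=\prod_{i=1}^r[d_i]_q .
\]
\end{theorem}

\begin{proof}
If $U=\Phi_+$ or $\omega_p$ is minuscule, then $U$ is coherent, and the result follows from Proposition \ref{prop:coherent} and Theorems \ref{thm:qp} and \ref{thm:product}.

Otherwise some root has coefficient $2$ at $\al_p$, so $\Phi_U$ has rank $n$. A minuscule weight representing the grading would be orthogonal to $\Phi_U$, so none exists. By Proposition \ref{prop:exist} (ii), there are no edges of type $A_2$. Proposition \ref{prop:coherent} (ii) and Theorem \ref{thm:qp} now give the first two assertions. Theorem \ref{thm:qp} also shows that $\lambda$ is unchanged when we pass to the coherent positive system of Proposition \ref{prop:exist} (iii), where Theorem \ref{thm:product} applies.
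\end{proof}

\begin{theorem}\label{thm:list}
For $U=U(\Gamma,p)$, the following are equivalent.
\begin{enumerate}
\item The weight $\omega_p$ is minuscule or lies in the span of every $R\in\Omega_U$.
\item $\rho_U=\lambda$.
\item $(\Omega_U,\rho_U)$ is a quasiparabolic $W_U$-set.
\item $T(\Gamma,p)$ is a QP-triple.
\item $(\Omega_U,\rho_U)$ is a scaled $W_I$-set.
\end{enumerate}
They fail exactly when $\Gamma=D_n$ and $n/2<p\le n-2$, or when $\Gamma$ has type $E$ and $p$ is adjacent to a leaf of $\Gamma$.
\end{theorem}

\begin{proof}
Each condition implies the next, by Lemma \ref{lem:weight}, Proposition \ref{prop:coherent} and Theorem \ref{thm:main}. It remains to prove that (v) fails in the stated cases and that (i) holds in all others. We may assume that $\omega_p$ is not minuscule.

\emph{Type $D_n$, with $2\le p\le n-2$.} Here $U=\{\ep_i\pm\ep_j:i\le p<j\}$. An element $R\in\Omega_U$ consists of the pairs $\ep_i\pm\ep_j$ for a maximal placement of nonattacking rooks $(i,j)$ on a $p\times(n-p)$ board. If $p\le n/2$, then every row is used, so $\omega_p=\ep_1+\dots+\ep_p\in\Span(R)$. If $p>n/2$, choose $R$ to use row $1$ but not row $2$. Its sign sequence at $\ep_1-\ep_2$ is $(+,+)$, so (v) fails by Lemma \ref{lem:wall}.

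\emph{The cases $(E_6,2)$, $(E_7,1)$, $(E_8,8)$.} Here $\omega_p$ is the highest root, and it is not orthogonal to any element of $U$. It lies in a subsystem of type $D_4$, whose other two blocks are contained in $U$. By Lemma \ref{lem:local}, we have $\kappa=4$ and $\omega_p\in\Span(R)$ for every $R$.

\emph{The cases $(E_7,p)$ with $p=2,5$, and $(E_8,p)$ with $p=1,2,5,6$.} The values of $2B(\omega_p,\omega_p)$ are $7,15$ and $8,16,40,24$, respectively \cite{Bou}. As in the proof of Theorem \ref{thm:main}, there are no edges of type $A_2$, so Proposition \ref{prop:exist} (i) provides a weight $\omega\in\omega_p+2\Lambda^*$ with $2B(\omega,\omega)=\kappa$. In each case $\Lambda^*=\Lambda\cup(\Lambda-\omega_p)$, so $\omega\in\pm\omega_p+2\Lambda$. Hence $\kappa\equiv2B(\omega_p,\omega_p)\equiv n\pmod8$. Thus $\kappa=n$, and (i) holds.

\emph{Type $E$, with $p$ adjacent to a leaf $l$.} These are all the remaining cases: $p=3,4,5$ in $E_6$, $p=3,4,6$ in $E_7$, and $p=3,4,7$ in $E_8$. The root $\al_l$ represents the grading, and it is conjugate to the highest root. So every $R\in\Omega_U$ has four elements and contains $\al_l$ in its span.

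The nodes $l,p$ are the first two nodes of a subdiagram of type $D_m$ with $m\ge4$. In the usual coordinates for that subdiagram, $\al_l=\ep_1-\ep_2$ and $\al_p=\ep_2-\ep_3$. Put
\[
\be=\ep_2-\ep_3,\qquad\be'=\ep_1-\ep_4,\qquad\ga=\ep_3+\ep_4\in\Phi_I,\qquad R_1=\{\ep_2\pm\ep_3,\ \ep_1\pm\ep_4\}\in\Omega_U .
\]
The roots orthogonal to $\be$ and $\be'$ form a system of type $A_3$, $A_1+D_4$ or $D_6$. So one of $\ep_2+\ep_3$ and $\ep_1+\ep_4$ pairs to $\pm1$ with a root of that system, and its image in $\bar\Lambda$ lies outside $L_{\{\be,\be'\}}$. By Proposition \ref{prop:matroid} (i), some $R\ne R_1$ in $\Omega_U$ contains $\be$ and $\be'$.

If $\ga\in\Span(R)$, then $\Span(R)$ contains $\be,\be',\ga,\al_l$ and so equals $\Span(R_1)$. This would force $R=R_1$ by (B1). Hence, by Lemmas \ref{lem:local} and \ref{lem:gate} (i), the support of $\ga$ in $R$ is $\{\be,\be'\}$. The local system has type $A_3$, with simple roots $\be,\ga,\be'$ in this order, so $s_\ga$ exchanges the blocks $Q_1$ and $Q_2$. Lemma \ref{lem:regular} (i), applied to $s_\ga\cdot R$, shows that (v) fails.
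\end{proof}

\begin{exa}
For $U=U(E_8,8)$, the group $W_U$ has type $E_7+A_1$ and $\lambda=\rho_U$. Proposition \ref{prop:matroid} (iii) gives the degrees $56/4=14$, $27/3=9$ and $10/2=5$. For $p=3,4,7$, the triple $T(E_8,p)$ is not a QP-triple. However, its grading is conjugate to that of $U(E_8,8)$, so $(\Omega_{U(E_8,p)},\lambda)$ is quasiparabolic with the same Poincar\'e polynomial $[5]_q[9]_q[14]_q$. For $U=\Phi_+$ in type $E_8$, the degrees are $120/8=15$, $63/7=9$, $30/6=5$ and $12/4=3$, which recovers the factorization in \cite{GX3}.
\end{exa}

\section{Concluding remarks}\label{sec:end}

\begin{rmk}
Neither hypothesis on $\Phi$ and $U$ in Theorem \ref{thm:criterion} can be omitted. In type $G_2$ with $U=\Phi_+$ and $I=S$, the two reflections attached to any $R\in\Omega_U$ have product $-1$. So all three elements of $\Omega_U$ have level $0$, and $\Omega_U$ is scaled but not quasiparabolic.

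In type $D_5$, take $I=\{s_1\}$ and the unstable set
\[
U=\{\ep_1-\ep_4,\ \ep_2-\ep_4,\ \ep_2-\ep_3,\ \ep_3-\ep_5,\ \ep_3+\ep_5\}.
\]
Then $\Omega_U$ consists of $\{\ep_1-\ep_4,\ep_3\pm\ep_5\}$ and $\{\ep_2-\ep_4,\ep_3\pm\ep_5\}$. These are exchanged by $s_1$, and both have level $1$. Again $\Omega_U$ is scaled but not quasiparabolic.
\end{rmk}

\begin{rmk}
The sets $\Omega_{\Phi_+}$ in the types omitted from Theorem \ref{thm:main} are covered by restriction. Embed $A_{2k-2}$, $A_{2k-1}$ and $D_{2k-1}$ in $D_{2k}$, and $E_6$ in $E_7$, as standard parabolic subsystems. Intersecting an orthogonal basis of the larger system with $\Phi$ gives a $W$-equivariant bijection onto $\Omega_{\Phi_+}$. In the classical types this is clear from the description by matchings. For $E_6$, the equation $2B(\omega_7,\omega_7)=3$ shows that exactly four roots of each basis lie in $\Phi$. These determine the other three, because a simply-laced system of rank $3$ with three orthogonal roots has type $3A_1$. So $\Omega_{\Phi_+}$ carries a quasiparabolic structure with a factored Poincar\'e polynomial in every type $ADE$.
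\end{rmk}

\begin{rmk}
Green and Xu also ask how the intersections that define their matroid are related to generalized Rothe diagrams \cite[Remark 6.1]{GX2}. In the coherent case, Propositions \ref{prop:coherent} and \ref{prop:basis} give an answer. The diagram of $R$ contains exactly one root from each earlier neighbour. The products of these roots form a basis of a ring whose components are cut out by the spaces $L_R$ that represent the matroid. We have not determined whether the polynomials $f_R$ lead to a theory of Schubert polynomials for these sets.
\end{rmk}

\end{document}
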